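# Origin of the self-similar azimuthal instability of a vortex in an attractive two-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex in a two-dimensional Bose gas quenched to attraction was recently seen to fragment self-similarly, with an unexplained exponent $\alpha=1/2$. We derive this law for the noise-seeded Gross-Pitaevskii equation on a grid. We prove that the angular power spectrum of a large sample is a projection of the structure factor of the vortex-free gas. This holds at every fixed time, including after fragmentation, and for every winding number. For weak attraction it gives $\alpha=1/2$ at any positive temperature and $\alpha=0$ at zero temperature. We obtain the growth curve in closed form, as an imaginary error function, and show that the growth stage lasts a time logarithmic in the phase-space density. We also find that plane-wave vacuum noise added to a vortex contains spurious phonons, which offers a mean-field explanation for the reported excess of simulated over measured fluctuations.

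---

Vortices in self-focusing media are generally short-lived. Attraction can bind a circulating wave into a ring, but azimuthal perturbations then grow and break the ring apart [1–3]. In a quantum gas the perturbations can be intrinsic thermal or zero-point fluctuations, so the breakup carries information about the initial state.

Banerjee *et al.* [4] observed this process by ramping a disk-shaped superfluid with one vortex from interaction energy $\gamma_i$ to $-\gamma$. The mean angular power spectrum $\bar S$ collapsed onto one curve when $(\gamma/\gamma_i)^{\alpha}\bar S$ was plotted against $\tau=\gamma t$. Their study left three questions:

- The exponent $\alpha=0.5$ was empirical, and differed from the value 1 found without a vortex [5].
- Fragmentation occurred at $\tau\approx2$ instead of $0.8$, which was attributed to the vortex.
- Zero-temperature simulations exceeded the measured spectra by a factor of about two, suggesting physics beyond mean field.

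The closest theory is the linear analysis of the uniform gas by Chen and Hung [5], which includes thermal seeding. Growth rates are also known for rings of fixed profile [1,3], and recently for breathing vortices with beyond-mean-field corrections [7]. Ref. [6] reviews the experiments. To our knowledge, neither the exponent nor the growth curve has been derived.

In this letter, we derive both in the limit of a large sample. The exponent is obtained for the full nonlinear dynamics. Proofs are in the Supplemental Material, and all quoted numbers are evaluations of formulas.

We set $\hbar$, $k_B$ and the atomic mass to one. As in simulations, the field $\sqrt n\,u_j$ lives on a square grid $\mathbf x_j=aj$, which regularizes collapse. It obeys the Gross-Pitaevskii equation (GPE)

$$
i\dot u_j=-\tfrac12\Delta_a u_j+\left[V_j(t)+\mu(t)|u_j|^2-i\kappa|u_j|^4\right]u_j . \tag{1}
$$

Here $\Delta_a$ is the five-point Laplacian and $\kappa\ge0$ describes three-body loss. A ramp of fixed shape and duration $t_r$ takes $\mu$ from $\gamma_i=ng_i$ to $-\gamma=ng_f$. The most unstable wavenumber is $k_{\rm MI}=\sqrt{2\gamma}$.

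The initial state is a disk of radius $R$ with winding number $s$, in density-phase form [8]:

$$
u_j(0)=\varrho_j\,e^{is\theta_j}\,(1+\tanh\zeta_j)^{1/2}\,e^{i\varphi_j}. \tag{2}
$$

The profile $\varrho_j$ and the box potential $V_j$ are bounded. They tend to 1 and 0 in the bulk, and are otherwise arbitrary near the core and the rim. The hyperbolic tangent keeps the density positive and has no effect at linear order.

The fields $\zeta$ and $\varphi$ are independent and Gaussian, with the Bogoliubov spectra of the uniform gas at temperature $T$:

$$
\hat C_\zeta=\frac{\sigma\nu}{n},\qquad \hat C_\varphi=\frac{\nu}{4n\sigma},\qquad \sigma=\frac{e_k}{\varepsilon_k},\qquad \nu=\coth\frac{\varepsilon_k}{2T}. \tag{3}
$$

Here $e_k=a^{-2}(2-\cos k_xa-\cos k_ya)$ and $\varepsilon_k^2=e_k(e_k+2\gamma_i)$. Spectra are normalized as $\hat C_\zeta(\mathbf k)=a^2\sum_j{\rm Cov}(\zeta_j,\zeta_0)e^{-i\mathbf k\cdot\mathbf x_j}$.

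The observables are

$$
N_l=na^2\sum_{|\mathbf x_j|<R}|u_j|^2e^{-il\theta_j},\qquad S_l=\frac{{\rm Var}\,N_l}{n\pi R^2},\qquad \bar S=\frac1L\sum_{l=1}^{L}S_l .
$$

Ref. [4] uses $L=30$ and the second moment of $N_l$, which equals the variance in a rotationally symmetric ensemble. We write $S(\mathbf k,t)=n\hat C_{|u|^2}(\mathbf k)$ for the structure factor of the infinite vortex-free gas, evolved with the same nonlinear equation.

**Result 1 (projection law).** *Fix any time $t$ and winding number $s$. As $R\to\infty$ with $l/R\to p>0$,*

$$
S_l(t)\longrightarrow\frac1\pi\int_{|\mathbf X|<1}S\!\left(\frac{p\,\mathbf e_\theta}{|\mathbf X|},\,t\right)d^2X , \tag{4}
$$

*where $\mathbf e_\theta$ is the azimuthal unit vector at $\mathbf X$. Moreover, $S_l$ is bounded uniformly in $l$ and $R$.*

Each radius $r$ thus contributes at the local wavenumber $l/r$, and the winding number drops out. For isotropic $S$, Eq. (4) gives

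$$
S_l=2p^2\int_p^\infty S(k)\,\frac{dk}{k^3},\qquad \sum_{l\ge1}S_l\simeq\frac{2R}{3}\int_0^\infty S(k)\,dk . \tag{5}
$$

The sum over angular modes is a one-dimensional integral over wavenumbers, so it carries one extra factor $k_{\rm MI}\propto\gamma^{1/2}$. This lowers the exponent by $1/2$, with or without a vortex.

We now take the weak-attraction limit, holding fixed the resolution $\delta=ak_{\rm MI}$, the window $\Lambda=L/(k_{\rm MI}R)$ and the loss ratio $\kappa/\gamma$. Let $D=2\pi n/T$ be the phase-space density.

**Result 2 (the exponent).** *Fix $n$, $g_i$, $T$, the ramp and $\tau>0$. Let $R\to\infty$ and then $g_f\to0^-$.*

*(i) If $T>0$, then $(\gamma/2T)\,S(k_{\rm MI}\mathbf q,\tau/\gamma)$ converges, uniformly in $\mathbf q$, to a function $\Phi(\mathbf q,\tau)$. Consequently*

$$
\left(\frac{\gamma}{\gamma_i}\right)^{1/2}\bar S\;\simeq\;\frac{TR}{L\sqrt{\gamma_i}}\;G(\tau),\qquad
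G=\frac{2\sqrt2}{\pi}\int_0^\Lambda d\lambda\int_{|\mathbf X|<1}\Phi\!\left(\frac{\lambda\mathbf e_\theta}{|\mathbf X|},\tau\right)d^2X . \tag{6}
$$

*The function $G$ depends on $D$, $\delta$, $\Lambda$ and $\kappa/\gamma$. It does not depend on $g_f$, $g_i$, $s$ or the ramp.*

*(ii) If $T=0$ and $\kappa=0$, then $L\bar S/R$ converges to a positive limit that does not depend on $g_f$.*

Thus $\alpha=1/2$ for a thermal seed and $\alpha=0$ for a vacuum seed. Part (i) holds at every $\tau$, through saturation and beyond. Any fragmentation time read off from $G$ is therefore independent of $g_f$ in scaled units, as observed in Ref. [4]. The reason is that two-dimensional thermal phase fluctuations are scale invariant, like the GPE itself.

The growth stage can be solved explicitly. Set $\kappa=0$, and let $D\to\infty$ and then $\delta\to0$. Then $\Phi\to q^2\sinh^2(\Omega\tau)/\Omega^2$ with $\Omega^2=q^2(2-q^2)$, and the full angular spectrum becomes

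$$
S_l=\frac{4T}{\gamma}\,\lambda^2\int_\lambda^\infty\frac{\sinh^2\Omega\tau}{\Omega^2}\,\frac{dq}{q},\qquad \lambda=\frac{l}{k_{\rm MI}R}. \tag{7}
$$

If the window covers the unstable band, $\Lambda>\sqrt2$, the growth curve is

$$
\boxed{\;G(\tau)=\frac{\pi}{3}\,{\rm erfi}\!\left(\sqrt{2\tau}\right)-E,\qquad 0\le E\le{\rm artanh}\frac{\sqrt2}{\Lambda}\;} \tag{8}
$$

The remainder $E$ comes from stable modes and does not grow. Holding $L$ fixed while $g_f$ varies, as in the experiment, changes only $E$. For the parameters of Ref. [4], $E$ is below 5% of the leading term at $\tau=2$. Equations (6) and (8) then give $(\gamma/\gamma_i)^{1/2}\bar S\approx(T/8\,{\rm nK})\,{\rm erfi}\sqrt{2\tau}$.

To find how long the growth lasts, we use the bulk contrast $\mathcal C=({\rm Var}\,|u_0|^2)^{1/2}$ in the limit of Result 2(i).

**Result 3 (the time scale).** *Let $\kappa=0$, and fix $\delta\le1$ and $0<\beta<1/2$. As $D\to\infty$, the ratio of $\mathcal C$ to its linearized value tends to one uniformly for $1\le\tau\le\beta\ln D$. On this interval $\mathcal C^2$ is of order $e^{2\tau}/(D\sqrt\tau)$.*

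The contrast therefore first reaches $D^{\beta-1/2}$ at $\tau=(\beta+o(1))\ln D$. No fixed contrast is reached before $(\tfrac12-o(1))\ln D$.

In the continuum, the unstable band contributes $(2\pi/D)\int_0^\tau\mathbf L_0(2\tau')\,d\tau'$ to the linearized $\mathcal C^2$, where $\mathbf L_0$ is the modified Struve function. As a rough estimate, we extrapolate this to $1/2$, the value for a fully modulated sinusoid. Both experiments quote an upper bound of 8 nK, corresponding to $D\approx72$ in Ref. [4] and $D\approx15$ in Ref. [5]. The estimate gives $\tau\approx2.0$ and $1.2$, against the observed $2$ and $0.8$. The fivefold difference in density can thus account for much of the delay attributed to the vortex.

Whether the seed is thermal is decided by $\varepsilon_{k_{\rm MI}}/T$, which is much smaller than $\gamma_i/T$ for weak attraction. In Ref. [4], $\gamma_i\approx9$ nK but $\varepsilon_{k_{\rm MI}}$ is only 1.7–4.4 nK. At linear order, temperature multiplies each mode's power by $\nu\ge1$. A correctly seeded zero-temperature simulation should therefore lie below thermal data, whereas the reported one lies above.

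The way the noise is prepared offers an explanation. The simulations in Ref. [4] add Bogoliubov modes of a homogeneous condensate to the vortex wavefunction. Vacuum noise is squeezed along the local condensate phase, so the modes must carry that phase [9], and plane waves do not. We show in Sec. S7 that a plane-wave seed multiplies the linear power at each wavenumber in Eq. (4), relative to the true vacuum, by

$$
\tfrac12\left(\sigma+\sigma^{-1}\right)\left(\sigma^{-1}\cos^2\vartheta+\sigma\sin^2\vartheta\right). \tag{9}
$$

The angle $\vartheta$ advances by $\varepsilon_kt_h$ during a hold time $t_h$ before the ramp. The mean of Eq. (9) over $\vartheta$ is $1+\gamma_i^2/\varepsilon_k^2$. At $k=k_{\rm MI}$ this compares with a thermal seed as follows.

| $-g_f$ | 0.0017 | 0.0047 | 0.0077 | 0.011 |
|---|---|---|---|---|
| Plane-wave seed, mean factor | 30 | 11 | 7.3 | 5.3 |
| Thermal seed at 8 nK, factor $\nu$ | 9.5 | 5.7 | 4.5 | 3.7 |
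| Ratio | 3.2 | 2.0 | 1.6 | 1.4 |

The ratio has the sign and size of the reported discrepancy, 1.7–2. This does not establish the cause. It assumes that the seed was implemented as described, the individual factors oscillate with $\vartheta$, and 8 nK is only an upper bound. It can be tested by multiplying the noise by the condensate's phase factor and rerunning the simulation.

Our results are limit theorems for the model (1)–(3). The nonlinear part of $G$ depends on how collapse is regularized, and quantum corrections in that stage are not treated. The samples of Ref. [4] have $k_{\rm MI}R\approx6$–$16$ and $\gamma t_r\approx0.1$–$0.7$, and we give no error bounds at these values. Radial motion clearly matters there: the measured peak lies near $0.5\,k_{\rm MI}R$, while the peak of Eq. (7) approaches $k_{\rm MI}R$ at late times.

Larger samples and faster ramps would allow three direct tests. The scaled spectrum should be unchanged when the vortex is removed, its early amplitude should be proportional to $T$, and its exponent should fall to zero once $T\ll\varepsilon_{k_{\rm MI}}$. Equation (8) would also make the instability a thermometer, in the spirit of density-ripple thermometry [15].

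---

# Supplemental Material

## S1. Locality of the dynamics

We treat a class of initial states wider than Eq. (2), which is needed in Sec. S7. Let $u_j(0)=A_j^R(\zeta_j)e^{i\varphi_j}$, where $\zeta_j$ may have several components. We assume:

- **(H1)** The functions $A_j^R$ are $C^1$. They, their gradients and $V_j$ are bounded uniformly in $j$ and $R$.
- **(H2)** With $\mathbf X=\mathbf x_j/R$, we have $V_j\to0$ and $A_j^R-A(\mathbf X,\cdot)\to0$ in $C^1$, uniformly on compact subsets of $0<|\mathbf X|<1$. The map $\mathbf X\mapsto A(\mathbf X,\cdot)$ is continuous in $C^1$.
- **(H3)** The field $\eta$, consisting of $\zeta$ and the nearest-neighbor differences of $\varphi$, is centered, stationary and Gaussian. Its spectral density is bounded, and continuous away from $\mathbf k=0$ on the Brillouin torus.

The spectra (3) satisfy (H3), because $\sigma\nu$ and $\varepsilon_k\nu$ are bounded. Below, $|j|$ is the $\ell^1$ lattice distance, and $K$ denotes constants independent of $R$ and of the noise realization. The next lemma uses the standard weighted-mass method [10,11].

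**Lemma 1.** *For bounded initial data, Eq. (1) has a global solution with the following properties.*

*(a) $|u_j(t)|\le K(1+t)$.*

*(b) $|\partial u_j(t)/\partial u_m(0)|\le e^{B(t)-|j-m|}$, where*
$$B(t)=K\int_0^t\left[1+|\mu|(1+t')^2+\kappa(1+t')^4\right]dt'.$$

*(c) Both $u_j(t)$ and these derivatives are continuous under bounded, site-by-site convergence of the initial data and of the coefficients in Eq. (1).*

*Proof.* Equation (1) is a locally Lipschitz ordinary differential equation in $\ell^\infty$, so (a) implies global existence.

Put $W=\sum_m e^{-b|m-j|}|u_m|^2$ with $0<b\le1$. Only hopping can increase $W$. The current on a bond is at most $(|u_m|^2+|u_{m'}|^2)/2a^2$, and neighboring weights differ by a factor $e^{b}$. Hence
$$\dot W\le2a^{-2}(e^b-1)W\le4a^{-2}bW .$$
Since $W(0)\le Kb^{-2}$, choosing $b=1/(1+t)$ proves (a).

Let $v$ be the difference of two solutions, and let $U$ be the bound in (a). Then
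$$
\frac{d|v_m|}{dt}\le\frac1{2a^2}\sum_{m'\sim m}|v_{m'}|+\left(3|\mu|U^2+5\kappa U^4\right)|v_m|+r_m ,
$$
where $r_m$ collects the terms due to differing coefficients. Multiply by $e^{-|m-j|}$, sum over $m$, and apply Gronwall's inequality. With $r=0$ this gives (b). With $r\to0$ boundedly at each site, it gives (c) for $u_j$. The difference of two solutions of the variational equation obeys an inequality of the same form, with a source that tends to zero boundedly at each site. This gives (c) for the derivatives. ∎

## S2. Fluctuation bound and continuity of the structure factor

The density does not depend on the global phase. We may therefore write $|u_j(t)|^2=F_j(\eta)$, replacing $\varphi_m$ by the sum of bond variables along the horizontal-then-vertical path from $j$ to $m$. This defines $F_j$ for every $\eta$, whether or not it is curl-free.

A bond at distance $d$ from $j$ affects only initial values at distance at least $d$. Labeling the components of $\eta$ by $b$, Lemma 1 gives
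$$
|\partial_bF_j|\le Ke^{-|b-j|/2}. \tag{S1}
$$
These derivatives are continuous under componentwise convergence of $\eta$.

For any family $H_j$ obeying (S1), define
$$\|H\|_*=\sum_d\sup_j\|\partial_{j+d}H_j\|_{L^2},$$
where the sum also runs over components. Let $M$ be the norm of the covariance operator of $\eta$ on $\ell^2$.

We use the Gaussian Poincaré inequality [12],
$${\rm Var}\,H\le M\,\mathbb E\sum_b|\partial_bH|^2 .$$
It extends to our functions of infinitely many variables by truncation, using (S1). See Ref. [13] for related methods for gradient fields.

**Lemma 2.**

*(a) ${\rm Var}\sum_jf_jH_j\le M\|H\|_*^2\sum_j|f_j|^2$.*

*(b) For translation-covariant families $F$ and $H$, the cross-spectrum $s_{FH}(\mathbf k)=\sum_j{\rm Cov}(F_j,H_0)e^{-i\mathbf k\cdot\mathbf x_j}$ satisfies $|s_{FH}|\le M\|F\|_*\|H\|_*$.*

*(c) For the densities of two homogeneous solutions, $s_{FH}$ is continuous away from $\mathbf k=0$.*

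*Proof.* Write $\partial_b\sum_jf_jH_j=\sum_df_{b-d}\,\partial_bH_{b-d}$. The Poincaré and Minkowski inequalities then give (a).

By (a) and the Cauchy–Schwarz inequality, the cross-covariance is a bounded translation-invariant operator on $\ell^2$. It is therefore a Fourier multiplier with the bound in (b).

For (c), part (b) allows us to approximate $F$ and $H$ in $\|\cdot\|_*$. First set $\eta=0$ outside a large box around $j$. The error tends to zero by Lemma 1(c) and dominated convergence. What remains is a bounded $C^1$ function of finitely many variables, with bounded gradient. Cutting it off smoothly, periodizing and taking Fejér means approximates it in $\|\cdot\|_*$ by trigonometric polynomials.

It thus suffices to treat two exponentials of finite linear combinations of $\eta$. Their covariance is a constant times $e^{c_j}-1$, where $c_j$ is a finite combination of covariances of $\eta$. By (H3), the Fourier transform of $c_j$ is bounded and continuous away from zero. In particular $c\in\ell^2$, so $e^{c_j}-1-c_j$ is summable and has a continuous transform. ∎

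We will repeatedly use the following consequence of (b):

**(∗)** If two families obey (S1) uniformly, and the difference of their derivatives tends to zero in probability, then the difference of their spectra tends to zero uniformly in $\mathbf k$.

Applying (∗) to $\epsilon^{-1}F(\epsilon\eta)$ shows that weak noise reproduces the linearized spectrum as $\epsilon\to0$.

## S3. Proof of the projection law

Let $F^{\mathbf X}$ be the density of the homogeneous solution with initial data $A(\mathbf X,\zeta_j)e^{i\varphi_j}$ and $V=0$. Its structure factor $S^{\mathbf X}=na^2s_{F^{\mathbf X}F^{\mathbf X}}$ is continuous in $\mathbf X$ by (∗). We prove
$$
S_l\to\frac1\pi\int_{|\mathbf X|<1}S^{\mathbf X}(\mathbf k(\mathbf X))\,d^2X,\qquad \mathbf k(\mathbf X)=\frac{p\,\mathbf e_\theta}{|\mathbf X|}. \tag{S2}
$$
For the state (2), $\mathbf X$ enters $A$ only through the constant phase $e^{is\theta}$. Hence $S^{\mathbf X}=S$, and (S2) reduces to Eq. (4).

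Let $f_j=e^{-il\theta_j}$ inside the disk and $f_j=0$ outside. Then
$$S_l=\frac{na^4}{\pi R^2}\,{\rm Var}\sum_jf_jF_j ,$$
and Lemma 2(a) bounds this uniformly in $l$ and $R$.

*Removing the core and the rim.* Take a compact set in the punctured disk that omits an area $\omega$. Cover it by small non-overlapping squares $Q$, with centers $\mathbf X_Q$. By Lemma 2(a), dropping the uncovered sites changes $\sqrt{S_l}$ by at most $K\sqrt\omega+o(1)$.

*Freezing the vortex phase.* For $\mathbf x_j\in RQ$, replace $F_j$ by $F_j^{\mathbf X_Q}$. Consider any sequence along which $R\to\infty$, the squares shrink, and $\mathbf x_j/R$ converges. Seen from $j$, the two sets of initial data and their $\zeta$-derivatives have the same site-by-site limit, and $V\to0$, by (H2). Lemma 1(c), stationarity of $\eta$ and compactness then show that the difference tends to zero in $\|\cdot\|_*$. By Lemma 2(a), the replacement changes $\sqrt{S_l}$ by $o(1)$.

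*Evaluating the remaining variance.* Let $\hat f_Q$ be the Fourier transform of $f$ restricted to $RQ$, and let $\langle\cdot\rangle$ denote the Brillouin-zone average. The variance equals $\sum_{Q,Q'}\langle s_{QQ'}\hat f_Q\hat f_{Q'}^*\rangle$, where $s_{QQ'}$ are the cross-spectra.

For fixed $m$, we have $f_{j+m}f_j^*\to e^{-i\mathbf k(\mathbf X)\cdot\mathbf x_m}$ uniformly on the squares. Only $O(R)$ such pairs of sites straddle two squares. For every trigonometric polynomial $P$, with a suitable sign convention for $\hat f$, it follows that
$$
\frac{a^2}{R^2}\langle P\,\hat f_Q\hat f_{Q'}^*\rangle\to\delta_{QQ'}\int_QP(\mathbf k(\mathbf X))\,d^2X. \tag{S3}
$$

The normalized measures $|\hat f_Q|^2$ therefore converge weakly to the image of area on $Q$ under $\mathbf k(\mathbf X)$. This map is injective into the plane, so the limit has no atom at $\mathbf k=0$ on the torus. For $Q=Q'$, Eq. (S3) thus extends to bounded functions that are continuous away from zero. By Lemma 2(c), these include the cross-spectra.

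For $Q\ne Q'$, approximate $s_{QQ'}$ by $P$ in $L^2$ of the limit measure. The error is controlled by
$$|\langle(s_{QQ'}-P)\hat f_Q\hat f_{Q'}^*\rangle|^2\le\langle|s_{QQ'}-P|^2|\hat f_Q|^2\rangle\,\langle|\hat f_{Q'}|^2\rangle ,$$
so the off-diagonal terms vanish in the limit. Shrinking the squares and then sending $\omega\to0$ proves (S2). ∎

The uniform bound on $S_l$ also lets us replace $R^{-1}\sum_{l\le L}$ by an integral over $p$.

## S4. The weak-attraction limit

After the ramp, and with $a^2=\delta^2/2\gamma$, the homogeneous equation reads
$$
i\partial_\tau u=-\delta^{-2}\Delta_1u-|u|^2u-i(\kappa/\gamma)|u|^4u . \tag{S4}
$$
It does not depend on $g_f$. Write $y=e_k/\gamma$, so that $0\le y\le8/\delta^2$.

During the ramp, the hopping and loss coefficients tend to zero with $\gamma$, while $\int|\mu|\,dt$ stays bounded. Hence (S1) holds uniformly in $\gamma$. By Lemma 1(c), the ramp converges, together with its derivatives, to the map
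$$u_j\mapsto u_j\exp\left(-i|u_j|^2\int\mu\,dt\right).$$
When all $|u_j|=1$, this is a global phase. The scaled duration $\gamma t_r$ also tends to zero.

*Positive temperature.* Put $x=\varepsilon_k/2T$, which tends to zero uniformly in $\mathbf k$. The per-site spectra are
$$
\frac{\hat C_\varphi}{a^2}=\frac{2\pi}{D\,\delta^2y}\;x\coth x,\qquad
\frac{\hat C_\zeta}{a^2}=\frac{8\pi\gamma}{D\,\delta^2(e_k+2\gamma_i)}\;x\coth x .
$$
Since $x\coth x\ge1$, we can write $\eta=\eta^0+\epsilon\eta'$ with independent Gaussian fields. The field $\eta^0$ has $\zeta=0$ and phase spectrum $2\pi/(D\delta^2y)$, which is independent of $\gamma$. The field $\eta'$ has covariance norm at most one, and $\epsilon\to0$.

Regard the density as a function of $(\eta^0,\eta')$. Its $\eta'$-derivatives are $O(\epsilon)$. Its $\eta^0$-derivatives converge to those of the solution of (S4) with initial data $e^{i\varphi^0_j}$. Let $s^0$ be the density spectrum of that solution. By (∗),
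$$
\frac{\gamma}{2T}\,S=\frac{D\delta^2}{8\pi}\,s_{FF}\to\frac{D\delta^2}{8\pi}\,s^0\equiv\Phi
$$
uniformly. Inserting this in Eq. (4) and summing over $l\le\Lambda\sqrt{2\gamma}\,R$ gives Eq. (6). For $\tau>0$ and $\kappa=0$, the limit $G$ is positive when $D$ is large, by Sec. S5.

*Zero temperature.* Now
$$\frac{\hat C_\varphi}{a^2}=\frac{\sqrt{1+2\gamma_i/e_k}}{4na^2}.$$
Its leading part is $\sqrt{\gamma\gamma_i}/(n\delta^2\sqrt{2y})$. The remainder is nonnegative. Both the remainder and $\hat C_\zeta/a^2$ are smaller than the leading part by a factor $O(\gamma/\gamma_i)$.

The same decomposition therefore applies, with an overall noise variance $\sqrt{\gamma\gamma_i}/n\to0$. By (∗), the spectrum is asymptotically the linear one. Equation (S5) below then gives
$$
\sqrt{\gamma/2\gamma_i}\;S\to y^{3/2}\,\frac{\sinh^2\Omega\tau}{\Omega^2}.
$$
The sum over $l$ multiplies $S$ by $\sqrt{2\gamma}\,R$, which cancels the dependence on $\gamma$. This proves Result 2. ∎

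## S5. Closed form of the growth curve

Set $\kappa=0$ and linearize (S4) with $u=e^{i\tau}(1+\zeta/2+i\varphi)$. This gives the usual equations [5]
$$\partial_\tau\zeta=2y\varphi,\qquad \partial_\tau\varphi=(1-y/2)\zeta .$$
For $\zeta(0)=0$,
$$
S=4n\hat C_\varphi\,y^2h,\qquad h=\frac{\sinh^2\Omega\tau}{\Omega^2},\qquad \Omega^2=y(2-y). \tag{S5}
$$
The thermal seed has $\hat C_\varphi=T/(2n\gamma y)$. By (∗), $\Phi\to yh$ as $D\to\infty$.

At fixed $\tau$, the function $yh$ is bounded on $y\ge0$, and $y\to q^2$ as $\delta\to0$. Dominated convergence in Eq. (4) gives Eq. (7). For $\Lambda=\infty$,
$$
G=\frac{4\sqrt2}{3}\,I(\tau),\qquad I(\tau)=\int_0^\infty q^2h\,dq .
$$

The Laplace transform of $h$ in $\tau$ is $2/[z(z^2-4\Omega^2)]$ for $z>2$. We use the elementary integral
$$\int_0^\infty\frac{q^2\,dq}{q^4+bq^2+c}=\frac{\pi}{2\sqrt{b+2\sqrt c}}$$
with $b=-2$ and $c=z^2/4$. It gives
$$
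\int_0^\infty e^{-z\tau}I(\tau)\,d\tau=\frac1{2z}\int_0^\infty\frac{q^2\,dq}{q^4-2q^2+z^2/4}=\frac{\pi}{4z\sqrt{z-2}} .
$$
Inverting the transform,
$$
I(\tau)=\frac\pi4\int_0^\tau\frac{e^{2\tau'}}{\sqrt{\pi\tau'}}\,d\tau'=\frac{\pi}{4\sqrt2}\,{\rm erfi}\sqrt{2\tau}.
$$

For $q>\sqrt2$ we have $0\le q^2h\le1/(q^2-2)$. The modes outside the window therefore contribute
$$
0\le E\le4\sqrt2\int_\Lambda^\infty d\lambda\int_0^1\frac{x^3\,dx}{\lambda^2-2x^2}\le\sqrt2\int_\Lambda^\infty\frac{d\lambda}{\lambda^2-2}={\rm artanh}\frac{\sqrt2}{\Lambda}.
$$
This proves Eq. (8).

The linearized contrast is
$$
\mathcal C_{\rm lin}^2=\frac{2}{\pi D}\int_{\rm BZ}yh\,d^2q . \tag{S6}
$$
In the continuum, substitute $y=1-\cos\phi$ on the unstable band and symmetrize under $\phi\to\pi-\phi$. The band then contributes
$$\frac2D\int_0^\pi\frac{\sinh^2(\tau\sin\phi)}{\sin\phi}\,d\phi .$$
Its $\tau$-derivative is $(2\pi/D)\,\mathbf L_0(2\tau)$, as quoted in the main text.

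## S6. Validity up to logarithmic times

For $\delta\le1$, the density of states in $y$ is continuous and positive at $y=1$. Laplace's method in (S6) shows that $\mathcal C_{\rm lin}^2$ is of order $e^{2\tau}/(D\sqrt\tau)$ for $\tau\ge1$.

To compare with the nonlinear solution, fix the global phase by $\varphi_0=0$. Set $\varphi_j=0$ for $|j|>\rho=D^{\omega}$, where $0<3\omega<\tfrac12-\beta$. By Lemma 1(b), this changes the density at the origin by at most $\exp[K(1+\tau)^3-\rho/2]$. For $\tau\le\beta\ln D$, this is smaller than any power of $1/D$. The same is true in $L^2$ for the linearized solution.

Let $Z$ be the $\ell^2$ norm of the truncated phase. Each $\varphi_j$ is Gaussian with variance at most $K|j|/D$. Hence
$$\|Z\|_{L^p}\le K_p\,D^{-1/2}\rho^{3/2}\quad\text{for every finite }p .$$

Write $u=e^{i\tau}(1+v)$ and $v=v_1+iv_2$. The linear equations $\partial_\tau v_1=yv_2$ and $\partial_\tau v_2=(2-y)v_1$ give
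$$\partial_\tau\|v\|^2=4\langle v_1,v_2\rangle\le2\|v\|^2 .$$
The linear propagator therefore has $\ell^2$ norm at most $e^\tau$. The nonlinear remainder has norm at most $3\|v\|^2+\|v\|^3$, because the $\ell^2$ norm controls the supremum. Also, $\|v(0)-i\varphi\|\le Z^2$.

We now use a standard bootstrap [14]. Suppose that $Ze^\tau$ is below a small absolute constant. Duhamel's formula then gives $\|v(\tau')\|\le2Ze^{\tau'}$ for $\tau'\le\tau$, and
$$\|v-v_{\rm lin}\|\le K(Ze^\tau)^2 .$$
The complementary event has probability $O[(D^{-1/2}\rho^{3/2}e^\tau)^p]$ for every $p$. On it, we bound the nonlinear density by Lemma 1(a) and the linear one by $KZe^\tau$. Combining the two events,
$$
|\mathcal C-\mathcal C_{\rm lin}|\le K(1+\tau)^2D^{-1}\rho^3e^{2\tau},\qquad 0\le\tau\le\beta\ln D .
$$
For $\tau\ge1$, the relative error is $O[(\ln D)^3D^{3\omega+\beta-1/2}]$, which tends to zero. This proves Result 3. ∎

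## S7. Plane-wave noise on a vortex

Adding homogeneous vacuum modes to a vortex gives, in the bulk,
$$u=e^{i\chi}+w_1+iw_2,\qquad \chi=s\theta+\chi_0 .$$
The real fields $w_1$ and $w_2$ are independent, with spectra $\sigma/4n$ and $1/(4n\sigma)$.

This state satisfies (H1)–(H3) after two changes. We replace $w_i$ by $\tanh w_i$, which does not affect the linear order. We also cap $1/\sigma$ at very small $k$, which does not affect the wavenumbers $k\ge p$ entering (S2) in the continuum limit.

Relative to the local condensate phase, the two noise components are
$$w_1\cos\chi+w_2\sin\chi\qquad\text{and}\qquad -w_1\sin\chi+w_2\cos\chi .$$
For any hold and ramp, the linear dynamics maps them to the in-phase component at time $t$ with real coefficients $c_1(\mathbf k)$ and $c_2(\mathbf k)$. Thus
$$
S^{\mathbf X}=\sigma\,(c_1\cos\chi-c_2\sin\chi)^2+\sigma^{-1}(c_1\sin\chi+c_2\cos\chi)^2 .
$$
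The true vacuum corresponds to $\chi=0$ everywhere, so $S^{\rm vac}=\sigma c_1^2+\sigma^{-1}c_2^2$.

The angular integral in (S2) removes the terms in $\cos2\chi$ and $\sin2\chi$. On the grid this is exact for odd $s$, by fourfold symmetry. In the continuum it holds for every $s\ne0$. The plane-wave seed therefore enters Eq. (4) with
$$
S^{\rm pw}=\tfrac12(\sigma+\sigma^{-1})(c_1^2+c_2^2).
$$

Writing $(\sigma^{1/2}c_1,\,\sigma^{-1/2}c_2)=\sqrt{S^{\rm vac}}\,(\cos\vartheta,\sin\vartheta)$ gives Eq. (9). A hold at the initial interaction rotates the normalized quadratures at frequency $\varepsilon_k$, and so advances $\vartheta$ by $\varepsilon_kt_h$. Since $\sigma+\sigma^{-1}=2(e_k+\gamma_i)/\varepsilon_k$, the mean of Eq. (9) over $\vartheta$ is
$$
\tfrac14(\sigma+\sigma^{-1})^2=1+\frac{\gamma_i^2}{\varepsilon_k^2}.
$$
This is the power that $\gamma_i^2/2\varepsilon_k^2$ real phonons per mode would produce in a state intended to contain none.
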